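# THE NAIVE BOOTSTRAP HAS NO LIMIT UNDER CUBE ROOT ASYMPTOTICS. APPLICATIONS TO CONFIDENCE INTERVALS

Claude

*Autonomous unpublished manuscript*

Sen, Banerjee and Woodroofe concluded, partly from simulations, that the bootstrap distribution of the Grenander estimator has no limit in probability. We prove this, both for resampling from the empirical distribution and for resampling from the fitted density. Almost surely, the bootstrap distribution function oscillates between 0 and 1 at every point, and no data-driven change of location and scale gives it a nondegenerate limit. We also determine the effect on confidence intervals: as the nominal error $\alpha$ tends to zero, the asymptotic error probability of the basic bootstrap interval is $\alpha^{\sqrt5-2+o(1)}$. The results extend to isotonic regression, and nonconvergence extends to cube root $M$-estimators in every dimension.

**1. Introduction.** The Grenander estimator $\tilde f_n$ of a nonincreasing density $f$ is the left slope of the least concave majorant $\tilde F_n$ of the empirical distribution function $F_n$. At a point $t_0$ where $f'(t_0)<0$, it converges at rate $n^{1/3}$ to a multiple of Chernoff's distribution (see [12] and [8]). The multiple depends on $f'(t_0)$, which is hard to estimate. It is therefore tempting to build confidence intervals by drawing samples of size $n$ from $F_n$ or from $\tilde F_n$. The same question arises for the cube root estimators of Kim and Pollard [9], such as the maximum score estimator.

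These naive procedures are known to be inconsistent. Abrevaya and Huang [1] and Léger and MacGibbon [11] study $M$-estimators, and Kosorok [10] treats the Grenander estimator with resampling from $F_n$. Sen, Banerjee and Woodroofe [14] also consider resampling from $\tilde F_n$, and Sen and Xu [15] consider interval censored data. Cattaneo, Jansson and Nagasawa [4, 5] give general results and consistent modifications. The usual argument shows that the *unconditional* limit of the bootstrap statistic is the wrong one. This leaves open whether the *conditional* distribution, which is what the statistician computes, settles down to some other limit. If it did, one might hope to correct it, and corrections are indeed proposed in [1].

The closest work is [14]. Its authors show that convergence in probability would force two functionals of Brownian motion to be independent. They reject this independence by simulation, and they state that their finding is therefore not a mathematical proof. As far as we know, the gap has not been filled, and the evidence on the coverage of the basic bootstrap interval is also numerical.

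We prove nonconvergence in a strong form, and we compute the exact exponent of the error probability of the basic interval. The same computation covers the interval stretched by any factor $\kappa$. At high confidence levels, the stretched interval undercovers if $\kappa<2$ and overcovers if $\kappa>2$. Both results come from treating the limiting bootstrap law as a function of the local path of the data. Nonconvergence follows by evaluating this function at paths with a corner near the origin. The exponent is the value of a variational problem for concave majorants, which pooling reduces to a pointwise minimization.

Section 2 states the solution of the variational problem. Section 3 gives the statistical results in a general setting, and Section 4 applies them to particular models. The proofs occupy Sections 5–7.

**2. Deterministic framework.**

2.1. *Slopes of concave majorants.* We use the following throughout.

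NOTATION 1. (i) $\mathcal Y$ is the set of continuous functions $y$ on $\mathbb R$ such that $y(t)/|t|\to-\infty$ as $|t|\to\infty$. We set $p(t)=-t^2/2$.

(ii) $Ly$ is the least concave majorant of $y$. Its left and right slopes at 0 are $S^-(y)\ge S^+(y)$.

(iii) $\Lambda$ is either the identity or $L$. These choices correspond to resampling from the data and from the fit. Every statement holds for both.

(iv) $E$ is the Banach space of continuous functions $w$ with $w(0)=0$ and $w(t)=o(|t|^{3/2})$ at infinity, normed by $\sup_t|w(t)|/(1+|t|^{3/2})$. The subspace $\mathcal C$ consists of the locally absolutely continuous $h$ with $h(0)=0$ and
$$I(h)=\tfrac12\int h'(t)^2\,dt<\infty .$$

For $y\in\mathcal Y$, the maximizers of $Ly(t)-xt$ form the convex hull of those of $y(t)-xt$. This gives Groeneboom's switching relations [8]:

$$
\begin{aligned}
S^-(y)\ge x&\iff y(t)-xt\text{ has a maximizer in }[0,\infty),\\
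S^+(y)\le x&\iff y(t)-xt\text{ has a maximizer in }(-\infty,0].
\end{aligned}\tag{1}
$$

DEFINITION 1. Let $y_n:\mathbb R\to[-\infty,\infty)$ and $y\in\mathcal Y$. We write $y_n\rightsquigarrow y$ if $y_n\to y$ locally uniformly and $\limsup_n\sup_t\,(y_n(t)+K|t|)<\infty$ for every $K>0$.

LEMMA 1. *If $y_n\rightsquigarrow y$, then $Ly_n\rightsquigarrow Ly$ and*
$$S^+(y)\le\liminf_n S^+(y_n)\le\limsup_n S^-(y_n)\le S^-(y).$$
*In particular, as functions of $(w,k)\in E^2$, $S^-(\Lambda(p+w)+k)$ is upper semicontinuous and $S^+(\Lambda(p+w)+k)$ is lower semicontinuous.*

2.2. *A variational problem.* For $\kappa>0$, let $z$ be the positive root of $z^2+z=\kappa$, and set
$$
c(\kappa)=\begin{cases}z^3,&\kappa\le2,\\ \kappa^2/4,&\kappa\ge2.\end{cases}\tag{2}
$$
Thus $c(1)=\sqrt5-2$ and $c(2)=1$. The following theorem and Lemma 1 are proved in Section 5.

THEOREM 1. *Let $\kappa,\eta>0$, $\theta=1+1/\kappa$ and $c=c(\kappa)$.*

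(i) *For every $h\in\mathcal C$ there exists $k\in\mathcal C$ such that*
$$I(k)\le I(h)/c+\eta\qquad\text{and}\qquad S^+(\Lambda(p+h)+k)>\theta S^-(p+h).$$

(ii) *There exist $\gamma>1$ and $h\in\mathcal C$ with $I(h)\le c+\eta$ such that*
$$S^-(\Lambda(p+h)+k)<\theta S^+(p+h)\qquad\text{for all }k\in\mathcal C\text{ with }I(k)\le\gamma .$$

2.3. *Comments.*

REMARK 1. Think of $h$ as the noise in the data and of $k$ as the noise added by resampling. The theorem compares the energy spent in producing an estimation error with the energy needed to multiply that error by $\theta$. For $\kappa=1$, the second can be larger by a factor arbitrarily close to $\sqrt5+2$. A related problem with a single perturbation appears in the law of the iterated logarithm of Dümbgen, Wellner and Wolff [7].

**3. Statistical framework.** Let $W_n$ be a process determined by the data and let $B_n$ be a process generated by resampling. Both are cadlag on an interval $J_n$, and every compact set is eventually contained in $J_n$. Put $Y_n=p_n+W_n$ on $J_n$ and $Y_n=-\infty$ elsewhere. We consider an estimator of a number $f_0$, and its bootstrap version, of the form
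$$
\hat f_n=f_0+b_nS^-(Y_n),\qquad \hat f_n^*=f_0+b_nS^-(\Lambda Y_n+B_n),\tag{3}
$$
with $b_n>0$. Our assumptions are:

(A1) The functions $p_n$ are deterministic and concave, and $p_n\to p$ locally uniformly.

(A2) Let $B_n^1,\dots,B_n^m$ be conditionally independent copies of $B_n$ given the data. For every $m$, $(W_n,B_n^1,\dots,B_n^m)$ converges in distribution, locally uniformly, to $m+1$ independent standard two-sided Brownian motions.

(A3) $\mathbb E\sup_{t\in J_n,|t|\le r}(|W_n(t)|+|B_n(t)|)\le C\sqrt r$ for all $r\ge1$ and all $n$.

Set $T_n=(\hat f_n-f_0)/b_n$ and $\Delta_n^*=(\hat f_n^*-\hat f_n)/b_n$. Let $H_n$ be the conditional law of $\Delta_n^*$ given the data, and write $H_n(x)$ for its distribution function. Probability laws carry the weak topology.

Let $W$ and $B$ be independent standard two-sided Brownian motions. For fixed $y\in p+E$, let $H_y$ be the law of $S^-(\Lambda y+B)-S^-(y)$. Finally, set $Y=p+W$ and $T=S^-(Y)$.

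THEOREM 2. *Under* (A1)–(A3), *$(T_n,H_n)$ converges in distribution to $(T,H_Y)$, and $H_Y$ is not almost surely constant. Moreover, the following hold along every fixed subsequence.*

(i) *There are no statistics $u_n>0$, $v_n$ such that the conditional law of $u_n\Delta_n^*+v_n$ converges in probability to a fixed nondegenerate law.*

(ii) *Suppose that $H_n$ is a symmetric function of the first $n$ terms of an i.i.d. sequence. Then, almost surely,*
$$\liminf_n H_n(x)=0\quad\text{and}\quad\limsup_n H_n(x)=1\qquad\text{for all }x\in\mathbb R.$$
*In particular, $H_n$ has no limit in probability, whether random or not.*

We turn to confidence intervals. Let $q_n(u)$ be the conditional $u$-quantile of $\hat f_n^*-\hat f_n$, and let
$$e_n(\alpha)=\mathbb P\Big(f_0\notin\big[\hat f_n-\kappa q_n(1-\alpha),\ \hat f_n-\kappa q_n(\alpha)\big]\Big).$$
For $\kappa=1$ this is the error probability of the basic bootstrap interval, whose nominal error is $2\alpha$.

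THEOREM 3. *Under* (A1)–(A3), *for every $\kappa>0$, both $\liminf_n e_n(\alpha)$ and $\limsup_n e_n(\alpha)$ are equal to*
$$\alpha^{c(\kappa)+o(1)}\qquad\text{as }\alpha\to0,$$
*where $c(\kappa)$ is defined by* (2).

REMARK 2. Since $c(1)=0.236\ldots$, the ratio of the true asymptotic error of the basic interval to its nominal error tends to infinity as $\alpha\to0$. The same holds for every $\kappa<2$, while the ratio tends to zero for $\kappa>2$. The theorem concerns small $\alpha$. It does not give the coverage at a prescribed level such as 95%.

**4. Applications.** In Sections 4.1 and 4.2, $f$ is nonincreasing and differentiable at an interior point $t_0$ of its domain, with $f'(t_0)<0$. The parameter is $f_0=f(t_0)$. The three propositions below are proved in Section 7.

4.1. *The Grenander estimator.* Let $X_1,X_2,\dots$ be i.i.d. with density $f$ on $[0,\infty)$, and let $\hat f_n=\tilde f_n(t_0)$. Let $\hat f_n^*$ be the same estimator computed from a sample of size $n$ drawn from $F_n$ or from $\tilde F_n$.

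PROPOSITION 1. *For both resampling schemes, all the conclusions of Theorems 2 and 3 hold, with $b_n=(f_0|f'(t_0)|/n)^{1/3}$.*

This proves the assertion of Sen, Banerjee and Woodroofe [14].

4.2. *Isotonic regression.* One observes $f(i/n)+\varepsilon_i$, $1\le i\le n$, where $f$ is defined on $[0,1]$ and the errors are i.i.d. and centered, with variance $v\in(0,\infty)$. Let $\hat f_n$ be the left-continuous nonincreasing least squares fit at $t_0$. Bootstrap data are obtained by adding to the fitted values errors drawn with replacement from the residuals.

PROPOSITION 2. *Representation* (3) *and conditions* (A1)–(A3) *hold, with $\Lambda=L$ and $b_n=(v|f'(t_0)|/n)^{1/3}$.*

4.3. *Cube root $M$-estimators.* Let $X_1,X_2,\dots$ be i.i.d. with law $P$. Denote by $P_n$ the empirical measure, and by $P_n^*$ that of a sample of size $n$ from $P_n$. Let $\Theta\subset\mathbb R^d$ contain a neighborhood of the true parameter, which we place at 0. Let $\{m_\beta:\beta\in\Theta\}$ be a suitably measurable VC-subgraph class with $|m_\beta|\le1$ and $m_0=0$. The estimators $\beta_n$ and $\beta_n^*$ maximize $P_nm_\beta$ and $P_n^*m_\beta$, and are chosen as measurable functions of these measures. We assume:

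(M1) For some $c_0,C_0>0$, $Pm_\beta\le-c_0|\beta|^2$ on $\Theta$, and $P\sup_{|\beta|\le\delta}m_\beta^2\le C_0\delta$ for all $\delta>0$.

(M2) As $\epsilon\downarrow0$, $\epsilon^{-2}Pm_{\epsilon t}$ has a finite limit $Q(t)$, and $\epsilon^{-1}P(m_{\epsilon s}-m_{\epsilon t})^2\to\sigma(s-t)$. Here $\sigma$ is continuous, and positive away from 0.

(M3) The process $G_n(t)=n^{2/3}(P_n-P)m_{tn^{-1/3}}$ converges in distribution, locally uniformly, to a continuous centered Gaussian process $G$ with $G(0)=0$ and $\mathbb E(G(s)-G(t))^2=\sigma(s-t)$.

This is the standard setting of cube root asymptotics. For the maximum score estimator, see [9], Example 6.4. When $\Theta$ is compact and $Pm_\beta$ is continuous with a unique maximizer, the first inequality in (M1) follows from its local version.

PROPOSITION 3. *Under* (M1)–(M3), *the conditional law of $n^{1/3}(\beta_n^*-\beta_n)$ has no limit in probability, random or not, along any subsequence.*

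**5. Proofs of Lemma 1 and Theorem 1.**

5.1. *Proof of Lemma 1.* The value $Ly(t)$ is the supremum of the heights at $t$ of the chords of $y$. Hence $\liminf Ly_n(t)\ge Ly(t)$. Also,
$$Ly(t)=\inf_x\big\{xt+\sup_s(y(s)-xs)\big\},$$
and Definition 1 implies $\sup_s(y_n(s)-xs)\to\sup_s(y(s)-xs)$ for each $x$. Hence $\limsup Ly_n(t)\le Ly(t)$. Pointwise convergence of concave functions to a finite limit is locally uniform and implies the stated inequalities for the slopes. A bound $y_n\le A-K|t|$ passes to $Ly_n$, because its right side is concave.

Finally, let $(w_n,k_n)\to(w,k)$ in $E^2$. Then $p+w_n\le A-t^2/4$ for some $A$, and this bound also passes to the concave majorant. Therefore $\Lambda(p+w_n)+k_n\rightsquigarrow\Lambda(p+w)+k$. $\square$

5.2. *Two inequalities.* The first says that pooling brings a function closer to a monotone target. This principle is classical (see [2]). Its $\mathbb L_1$ form is used by Birgé [3] and Reboul [13].

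LEMMA 2. *Let $h\in\mathcal C$, $g=p+h$ and $\varphi=(Lg)'$. Then $\int(\varphi(t)+t)^2dt\le2I(h)$.*

PROOF. On $\{Lg=g\}$ we have $\varphi=g'$ almost everywhere. Every component $J$ of $\{Lg>g\}$ is bounded, and on it $\varphi$ is constant and equal to the mean of $g'$. Expanding the square and integrating by parts,
$$\int_J(g'+t)^2=\int_J(\varphi+t)^2+\int_J(g'-\varphi)^2+2\int_J(Lg-g).$$
The last two terms are nonnegative, and $g'+t=h'$. $\square$

LEMMA 3. *Let $\psi(s,x)=(x-s)^2-c(\theta-x)_+^2$. Then $\psi(s,x)>0$ for $s\le0$ and $x\ge1$. Moreover, there is a nondecreasing function $\phi$ on $[0,\infty)$, equal to 1 near 0 and to $s$ for large $s$, such that*
$$\psi(s,\phi(s))=\min_{x\ge1}\psi(s,x)\qquad\text{and}\qquad\int_0^\infty\psi(s,\phi(s))\,ds=0 .$$

PROOF. Put $b=1/\kappa$, so that $\theta=1+b$. By (2), $cb^2$ equals $z/(1+z)^2$ or $1/4$, and so $cb^2\le1/4$. For $s\le0$ and $x\ge1$, this gives $\psi\ge1-cb^2>0$.

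Suppose that $\kappa<2$. Then $c<1$ and $\psi$ is convex in $x$. Its minimizer on $[1,\infty)$ is
$$
\phi(s)=\begin{cases}1,&0\le s\le1+cb,\\ (s-c\theta)/(1-c),&1+cb\le s\le\theta,\\ s,&s\ge\theta.\end{cases}
$$
The corresponding minima are $(1-s)^2-cb^2$, $-c(\theta-s)^2/(1-c)$ and 0. Their integral is
$$\frac{1+c^3b^3}3-cb^2(1+cb)-\frac{c(1-c)^2b^3}3=\frac{b^3}3\big(\kappa^3-(3\kappa+1)c-c^2\big).$$
This vanishes for $\kappa=z+z^2$ and $c=z^3$.

Suppose that $\kappa\ge2$. Then $c\ge1$, $cb^2=1/4$ and $\theta\le3/2$. Since $\psi$ is concave in $x$ on $[1,\theta]$, its minimum on $[1,\infty)$ is the smaller of $(1-s)^2-1/4$ and $(\theta-s)_+^2$. We may therefore take $\phi(s)=1$ for $s\le3/2$ and $\phi(s)=s$ for $s>3/2$. The integral is $\int_0^{3/2}((1-s)^2-1/4)\,ds=0$. $\square$

5.3. *Proof of Theorem 1*(i). Let $g=p+h$, $\varphi=(Lg)'$ and $\tau=S^-(g)$. By (1), $g(t)-\tau t$ has a maximizer $R\ge0$. Hence $Lg(R)=g(R)$, and $\varphi\ge\tau$ on $(-\infty,R)$. We claim that
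$$c\int_{-\infty}^R(\theta\tau-\varphi)_+^2\,dt\le2I(h).\tag{4}$$
If $\tau\le0$, the left side is zero. If $\tau>0$, substitute $t=-\tau s$ and put $x(s)=\varphi(-\tau s)/\tau\ge1$. Lemma 3 gives
$$\int_{-\infty}^R\big\{(\varphi+t)^2-c(\theta\tau-\varphi)_+^2\big\}dt=\tau^3\int_{-R/\tau}^\infty\psi(s,x(s))\,ds\ge0,$$
and (4) follows from Lemma 2.

Define $k$ by $k(0)=0$ and
$$
k'=\begin{cases}(\theta\tau-\varphi)_+&\text{on }(-\infty,R),\\ \theta\tau+1-(\Lambda g)'&\text{on }(R,R+\delta),\\ 0&\text{on }(R+\delta,\infty).\end{cases}
$$
Since $(\Lambda g)'$ is locally square integrable, (4) shows that $I(k)\le I(h)/c+\eta$ for small $\delta>0$.

Let $D(t)=\Lambda g(t)+k(t)-\theta\tau t$. The function $Lg(t)+k(t)-\theta\tau t$ is nondecreasing on $(-\infty,R]$, dominates $D$, and equals $D$ at $R$. Thus
$$D(t)\le D(R)<D(R+\delta)\qquad\text{for }t\le R.$$
So $D$ has no maximizer in $(-\infty,0]$, and (1) gives $S^+(\Lambda g+k)>\theta\tau$. $\square$

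5.4. *Proof of Theorem 1*(ii). Let $A=\frac12\int_0^\infty(\theta-\phi)_+^2\,ds>0$. By Lemma 3, $\frac12\int_0^\infty(\phi-s)^2ds=cA$. Choose $\tau>0$ with $1<\tau^3A<1+\eta/(2c)$. Define $g$ by $g(0)=0$ and
$$
g'(t)=\begin{cases}\tau\phi(-t/\tau),&t\le0,\\ \tau,&0<t<\delta,\\ -t,&t>\delta.\end{cases}
$$
Then $g$ is concave, so $\Lambda g=g$, and $S^\pm(g)=\tau$. For $h=g-p$ we have $I(h)=c\tau^3A+O(\delta)$, which is at most $c+\eta$ for small $\delta$.

Suppose that $k\in\mathcal C$ and $S^-(g+k)\ge\theta\tau$. Put $\omega=\theta\tau-g'$. By (1), there is $R\ge0$ such that
$$\int_u^R(k'-\omega)\,dt\ge0\qquad\text{for all }u<R.$$
On $(-\infty,R)$, the function $\omega_+$ is nondecreasing and vanishes near $-\infty$. It is thus a positive mixture of indicators of intervals $(u,R)$, and so
$$\int_{-\infty}^Rk'\omega_+\ge\int_{-\infty}^R\omega_+^2 .$$
By the Cauchy–Schwarz inequality, $I(k)\ge\frac12\int_{-\infty}^0\omega_+^2=\tau^3A$. Any $\gamma\in(1,\tau^3A)$ therefore works. $\square$

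**6. Proofs of Theorems 2 and 3.** We use two standard facts. First, the support of a centered Gaussian measure on a separable Banach space is the closure of its Cameron–Martin space. In particular, $W$ has full support in $E$. Second, by Schilder's theorem, $\epsilon W$ satisfies the large deviation principle in $E$ with speed $\epsilon^{-2}$ and rate $I$ (infinite outside $\mathcal C$), and the sets $\mathcal K_a=\{I\le a\}$ are compact. This is proved in [6], Section 1.3, for the stronger norm with weight $1+|t|$.

We also need an observation about corners. If $y\in\mathcal Y$ and $S^+(y)<x<S^-(y)$, then 0 is the only maximizer of $y(t)-xt$. This has probability zero when $y$ is a locally Lipschitz function plus a nonzero multiple of a Brownian motion, because $\limsup_{t\downarrow0}B(t)/t=\infty$. Consequently,
$$S^-=S^+\ \text{ almost surely at }Y,\text{ at }\Lambda Y+B,\text{ and at }g+B\tag{5}$$
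for each fixed concave $g\in p+E$.

6.1. *Convergence in distribution.* This step extends to several replicates the unconditional limits obtained in [10] and [14]. Fix $m$. By (A3) and Markov's inequality on the sets $2^j\le|t|\le2^{j+1}$, the variables
$$M_n=\sup_{t\in J_n}\Big(|W_n(t)|+\sum_{i\le m}|B_n^i(t)|-|t|\Big)$$
are bounded in probability. By Skorokhod's representation, every subsequence has a further subsequence along which we may suppose that the processes in (A2) and $M_n$ converge almost surely.

Concavity and (A1) give $p_n\rightsquigarrow p$. Hence $Y_n\rightsquigarrow Y$, and $\Lambda Y_n+B_n^i\rightsquigarrow\Lambda Y+B^i$ by Lemma 1. By Lemma 1 and (5), $T_n$ and the $m$ replicates of $\Delta_n^*$ converge jointly in distribution to $T$ and $m$ variables which, given $Y$, are i.i.d. with law $H_Y$.

The expected Kolmogorov distance between $H_n$ and the empirical law of the $m$ replicates is $O(m^{-1/2})$, uniformly in $n$. The same bound holds in the limit. Letting $m\to\infty$ proves that $(T_n,H_n)$ converges in distribution to $(T,H_Y)$.

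6.2. *End of the proof of Theorem 2.* Let $\mathcal S$ be the support of the law of $H_Y$. It is a closed set of probability laws.

LEMMA 4. *The variable $T$ is unbounded and its law belongs to $\mathcal S$. There are variables $V_K$, $K>0$, such that the laws of $V_K$ and $V_K-K$ belong to $\mathcal S$, and $V_K/K$ converges in distribution to the uniform law on $(0,1)$ as $K\to\infty$.*

PROOF. Let $g\in p+E$ be concave and differentiable at 0. By Lemma 1 and (5), the maps $y\mapsto S^-(y)$ and $y\mapsto H_y$ are continuous at $g$. Since $W$ has full support, $H_g\in\mathcal S$, and $g'(0)$ lies in the support of $T$. Taking $g(t)=p(t)+xt$ shows that $T$ is unbounded. Taking $g=p$ shows that its law belongs to $\mathcal S$.

Next let
$$g_{K,\delta}(t)=p(t)+K\{\min(t,\delta)-\min(0,\delta)\},\qquad V_K=S^-(g_{K,0}+B).$$
The derivative of $g_{K,\delta}$ at 0 is 0 for $\delta<0$ and $K$ for $\delta>0$. By Lemma 1 and (5), $S^-(g_{K,\delta}+B)\to V_K$ almost surely as $\delta\to0$. Letting $\delta$ tend to 0 from either side puts the laws of $V_K$ and $V_K-K$ in $\mathcal S$.

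Let $0<x<1$. By (1), (5) and Brownian scaling, $\mathbb P(V_K\le Kx)$ is the probability that
$$\sup_{t\le0}\Big\{B(t)-(1-x)|t|-\frac{t^2}{2K^3}\Big\}\ \ge\ \sup_{t\ge0}\Big\{B(t)-xt-\frac{t^2}{2K^3}\Big\}.$$
As $K\to\infty$, the two sides increase to independent exponential variables with rates $2(1-x)$ and $2x$. The probability therefore tends to $x$. $\square$

Lemma 4 shows that $H_Y$ is not constant. By Section 6.1,
$$\liminf_n\mathbb P(H_n\in O)>0\qquad\text{for every open set }O\text{ that meets }\mathcal S.\tag{6}$$

To prove (i), suppose that the corrected laws converge in probability to a nondegenerate $\nu$, and let $\mu\in\mathcal S$ be nondegenerate. By (6), we can choose a sequence of indices and outcomes along which $H_n\to\mu$ while the corrected laws tend to $\nu$. By the convergence of types theorem, $\mu$ is an affine image of $\nu$. Hence, for all large $K$, the law of $V_K/K$ is an affine image of the law of $T$. By the same theorem, so is the uniform law. This contradicts the unboundedness of $T$.

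To prove (ii), we use the Hewitt–Savage law, as is done in [14]. By (6), the event that $H_n\in O$ infinitely often along the given subsequence has positive probability. It is invariant under finite permutations of the observations, so it has probability one. Letting $O$ range over the members of a countable base that meet $\mathcal S$, we see that almost surely every element of $\mathcal S$ is a cluster point of $(H_n)$. Since $V_K\to+\infty$ and $V_K-K\to-\infty$ in probability, the two limits in (ii) follow. Convergence in probability would imply almost sure convergence along a subsequence, so it is impossible. $\square$

6.3. *Proof of Theorem 3.* Let $\theta=1+1/\kappa$ and $c=c(\kappa)$. If $f_0$ lies to the left of the interval, then $H_n((T_n/\kappa,\infty))\le\alpha$, which is a closed condition on $(T_n,H_n)$. Conversely, $f_0$ lies to the left of the interval under the open condition $H_n([T_n/\kappa,\infty))<\alpha$. Similarly, if $f_0$ lies to the right of the interval, then $H_n((-\infty,T_n/\kappa))\le\alpha$. In the limit, time reversal and (5) exchange the two sides. The portmanteau theorem thus gives
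$$
\mathbb P\big(H_Y([T/\kappa,\infty))<\alpha\big)\le\liminf_ne_n(\alpha)\le\limsup_ne_n(\alpha)\le2\,\mathbb P\big(H_Y((T/\kappa,\infty))\le\alpha\big).\tag{7}
$$

Write $\alpha=\exp(-\epsilon^{-2})$ and $\lambda=\epsilon^{-2/3}$. The transformation $y\mapsto\lambda^{-2}y(\lambda\,\cdot)$ fixes $p$, commutes with $\Lambda$ and divides slopes by $\lambda$. It sends $(W,B)$ to a pair distributed as $(\epsilon W,\epsilon B)$. Let
$$U_\epsilon(w)=\mathbb P\big\{S^-(\Lambda(p+w)+\epsilon B)>\theta S^-(p+w)\big\},$$
and define $\bar U_\epsilon(w)$ in the same way with $\ge$. The outer terms of (7) are then $\mathbb P(\bar U_\epsilon(\epsilon W)<\alpha)$ and $2\mathbb P(U_\epsilon(\epsilon W)\le\alpha)$.

(1) *Upper bound.* Let $0<a<c$ and $h\in\mathcal K_a$. Theorem 1(i) provides $k$ with $I(k)<1$ and $S^+(\Lambda(p+h)+k)>\theta S^-(p+h)$. By Lemma 1, this inequality persists on an open neighborhood $O_h\times O_h'$ of $(h,k)$. For small $\epsilon$ and all $w\in O_h$, Schilder's lower bound gives
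$$U_\epsilon(w)\ge\mathbb P(\epsilon B\in O_h')>\alpha .$$
Cover $\mathcal K_a$ by finitely many sets $O_h$, with union $O$. For small $\epsilon$, Schilder's upper bound gives
$$\mathbb P(U_\epsilon(\epsilon W)\le\alpha)\le\mathbb P(\epsilon W\notin O)\le\alpha^{a+o(1)}.$$
Now let $a\uparrow c$.

(2) *Lower bound.* Take $h$ and $\gamma$ from Theorem 1(ii). By Lemma 1, the set
$$\{(w,k):S^-(\Lambda(p+w)+k)<\theta S^+(p+w)\}$$
is open. It contains the compact set $\{h\}\times\mathcal K_\gamma$, and hence a product $O\times O'$ of open sets with $h\in O$ and $\mathcal K_\gamma\subset O'$. For small $\epsilon$ and all $w\in O$,
$$\bar U_\epsilon(w)\le\mathbb P(\epsilon B\notin O')\le\alpha^{\gamma+o(1)}<\alpha .$$
Therefore
$$\mathbb P(\bar U_\epsilon(\epsilon W)<\alpha)\ge\mathbb P(\epsilon W\in O)\ge\alpha^{c+\eta+o(1)} .$$
Letting $\eta\downarrow0$ completes the proof. $\square$

**7. Proofs of Propositions 1–3.** In the first two proofs we set $a_n=b_n/|f'(t_0)|$.

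PROOF OF PROPOSITION 1. Note that $f_0>0$, since $f'(t_0)<0$. On $J_n=[-t_0/a_n,\infty)$, let
$$Y_n(t)=\frac{F_n(t_0+a_nt)-F_n(t_0)-f_0a_nt}{a_nb_n}.\tag{8}$$
Let $p_n$ be the same expression with the true distribution function $F$ in place of $F_n$. Condition (A1) follows from the monotonicity of $f$ and its differentiability at $t_0$.

Let $\hat F_n\in\{F_n,\tilde F_n\}$ be the resampling distribution and let $F_n^*$ be the bootstrap empirical distribution function. Then (3) holds with
$$B_n(t)=\frac{(F_n^*-\hat F_n)(t_0+a_nt)-(F_n^*-\hat F_n)(t_0)}{a_nb_n}.$$
By Marshall's lemma (see [2]), $\|\tilde F_n-F\|_\infty\le\|F_n-F\|_\infty$. In both cases, therefore,
$$\mathbb E\|\hat F_n-F\|_\infty=O(n^{-1/2})=o(a_n).\tag{9}$$

Generate the bootstrap sample by the quantile transformation from an independent uniform sample with empirical process $\mathbb U_n$. Since $na_n^2b_n^2=f_0a_n$,
$$B_n(t)=\frac{\mathbb U_n(u+f_0a_n\ell_n(t))-\mathbb U_n(u)}{\sqrt{f_0a_n}},\qquad u=\hat F_n(t_0),\quad \ell_n(t)=\frac{\hat F_n(t_0+a_nt)-u}{f_0a_n}.$$
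By (9), $\ell_n(t)\to t$ locally uniformly and $u\to F(t_0)\in(0,1)$, both in probability. With $t$ in place of $\ell_n(t)$, the display is the local uniform empirical process. On a compact interval, its law does not depend on $u$ as long as the window lies in $[0,1]$. It converges to Brownian motion because $a_n\to0$ and $na_n\to\infty$ (see also [14], Proposition 2.1). The same representation applies to $W_n=Y_n-p_n$, and different replicates use independent uniform samples. This proves (A2).

For (A3) we use inequality (36) of Reboul [13]. If $\Gamma_n$ is the empirical distribution function of $n$ observations from $\Gamma$, it states that
$$\mathbb E\sup_{s\le t\le s'}|(\Gamma_n-\Gamma)(t)-(\Gamma_n-\Gamma)(s)|\le\big(1+\sqrt{\pi/2}\big)\sqrt{\frac{\Gamma(s')-\Gamma(s)}n}.$$
The quantile transformation extends it to discontinuous $\Gamma$. Apply it on $[t_0-a_nr,t_0+a_nr]$ to $F$, and conditionally to $\hat F_n$. Since $F(t_0+x)-F(t_0-x)\le Cx$ for all $x>0$, (A3) follows from (9) and Jensen's inequality. Finally, $H_n$ is symmetric in $X_1,\dots,X_n$, so Theorem 2(ii) applies. $\square$

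PROOF OF PROPOSITION 2. Let $F_n$ now be the piecewise linear function whose value at $j/n$ is $n^{-1}$ times the sum of the first $j$ observations. Define $Y_n$ by (8) and let $p_n=\mathbb EY_n$. Then (A1) holds because $f$ is nonincreasing and differentiable at $t_0$, and $na_n\to\infty$.

The least squares fit is the slope of the least concave majorant of $F_n$. Thus (3) holds with $\Lambda=L$, where $W_n$ and $B_n$ are the rescaled partial sum processes of the errors and of the resampled residuals.

The residuals sum to zero. The mean square distance between the fitted and true values tends to zero in probability (see [17]). Hence the empirical law of the residuals converges in probability to the law of the errors, together with its second moment. This gives the conditional Lindeberg condition, and (A2) follows from the invariance principle for triangular arrays. The residual variance is at most $n^{-1}\sum\varepsilon_i^2$ by the definition of least squares, so Doob's inequality gives (A3). $\square$

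PROOF OF PROPOSITION 3. On $n^{1/3}\Theta$, let
$$Z_n(t)=n^{2/3}P_nm_{tn^{-1/3}},\qquad G_n^*(t)=n^{2/3}(P_n^*-P_n)m_{tn^{-1/3}}.$$
Then $t_n=n^{1/3}\beta_n$ maximizes $Z_n$ and $t_n^*=n^{1/3}\beta_n^*$ maximizes $Z_n+G_n^*$. Both functions vanish at 0. By (M2), $\sigma$ is even and homogeneous of degree one, so $\sigma(t)\ge\sigma_0|t|$ for some $\sigma_0>0$. We write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation given the data.

(1) *Maximal inequalities.* Let $N_\delta=\sup_{|\beta|\le\delta}m_\beta^2$. For a sample from any law $R$, with empirical measure $R_n$, Theorems 2.6.7 and 2.14.1 of [16] give
$$\mathbb E\sup_{|\beta|\le\delta}\sqrt n\,|(R_n-R)m_\beta|\le C(RN_\delta)^{1/2}.$$
By (M1), it follows that $\mathbb E\sup_{|t|\le r}|G_n(t)|\le C'\sqrt r$.

The variable $n^{1/3}P_nN_{rn^{-1/3}}$ has mean at most $C_0r$ and variance at most $C_0rn^{-2/3}$. Fix $\rho>0$ and apply Chebyshev's inequality at $r=2^j\rho$, $j\ge0$. With probability tending to one,
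$$\mathbb E^*\sup_{|t|\le r}|G_n^*(t)|\le C_1\sqrt r\qquad\text{for all }r\ge\rho.\tag{10}$$
Summing Markov's inequality over dyadic shells then gives, for every $a>0$,
$$\mathbb P^*\big(G_n^*(t)\ge a|t|\text{ for some }|t|\ge\rho\big)\le\frac{C_2}{a\sqrt\rho}.\tag{11}$$
The constants $C_1$ and $C_2$ do not depend on $\rho$.

(2) *Events on the data.* Extend $G_n$ by zero outside $n^{1/3}\Theta$. By (M3) and the bound on $G_n$ in step (1), $G_n$ converges in distribution to $G$ for the norm $\sup_t|w(t)|/(1+|t|^{3/2})$.

Let $\chi$ be the standard Gaussian density on $\mathbb R^d$. For $r>0$, the Cameron–Martin space of $G$ contains the function
$$2\operatorname{Cov}\Big(G(t),\int G(rs)\chi(s)\,ds\Big)=\sigma(t)+r\{(\sigma*\chi)(0)-(\sigma*\chi)(t/r)\}.$$
Since $\sigma*\chi$ is smooth, even and of linear growth, the last term is $O(\min(|t|^2/r,|t|))$. It tends to zero in the above norm as $r\to\infty$. Hence $-K\sigma$ lies in the support of $G$ for every $K\ge0$. For every $\eta>0$, the events
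$$A_n(K,\eta)=\big\{|G_n(t)+K\sigma(t)|\le\eta(1+|t|^{3/2})\text{ for all }t\big\}$$
therefore satisfy $\liminf_n\mathbb P(A_n(K,\eta))>0$.

Given $\rho$, take $\eta$ so small that $\eta(1+|t|^{3/2})<c_0|t|^2$ for $|t|\ge\rho$. On $A_n(K,\eta)$, (M1) yields
$$Z_n(t)<-K\sigma(t)\ \text{ for }|t|\ge\rho,\qquad\text{and hence }|t_n|<\rho.\tag{12}$$

(3) *A spread out bootstrap law.* Fix $s\ne0$ and define $\pi_0>0$ by $4\pi_0=\mathbb P(G(s)>2-Q(s))$. Choose $\delta>0$ with $C_1\sqrt{3\delta}\le\pi_0$. Take $K=0$, $\rho=\delta$ and $\eta$ small. On $A_n(0,\eta)$, for large $n$, we have $|t_n|<\delta$, $Z_n\le1/4$ everywhere, and $Z_n(s)\ge Q(s)-1/4$.

Conditionally on the data, $G_n^*(s)$ is a sum of i.i.d. centered terms bounded by $2n^{-1/3}$. Its variance tends to $\sigma(s)$ in probability, so its conditional law converges in probability to the law of $G(s)$. Combining this with (10), outside a data event of vanishing probability,
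$$\mathbb P^*\Big(G_n^*(s)>2-Q(s),\ \sup_{|t|\le3\delta}G_n^*(t)\le1\Big)\ge2\pi_0 .$$
When both inequalities hold on $A_n(0,\eta)$, $Z_n+G_n^*$ exceeds $7/4$ at $s$ and is at most $5/4$ for $|t|\le3\delta$. Then $|t_n^*|>3\delta$. So, with probability bounded away from zero for large $n$,
$$\mathbb P^*(|t_n^*-t_n|>2\delta)\ge2\pi_0.\tag{13}$$

(4) *A concentrated bootstrap law.* Take $\rho=\delta/2$, and $K$ so large that $C_2/(K\sigma_0\sqrt\rho)\le\pi_0$. On $A_n(K,\eta)$, (12) shows that $|t_n^*|\ge\rho$ forces $G_n^*(t_n^*)>K\sigma_0|t_n^*|$. By (11) and (12), with probability bounded away from zero for large $n$,
$$\mathbb P^*(|t_n^*-t_n|\ge\delta)\le\pi_0.\tag{14}$$

By the Hewitt–Savage law, along any fixed subsequence, each of (13) and (14) occurs infinitely often almost surely. Let $\zeta:\mathbb R^d\to[0,1]$ be continuous, equal to 0 for $|t|\le\delta$ and to 1 for $|t|\ge2\delta$. Then $\mathbb E^*\zeta(t_n^*-t_n)$ almost surely fails to converge along that subsequence. This excludes convergence in probability. $\square$
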